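\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\eps}{\varepsilon}

\title{Illumination in the periodic wind-tree model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
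\maketitle

\begin{abstract}
A point source of light on a compact translation surface reaches all but
finitely many points. The known proofs do not apply to periodic surfaces of
infinite area, where the dark set can even contain an open cone. In this paper
we study illumination in the periodic Ehrenfest wind-tree model, the billiard
in the plane with a rectangular obstacle at each point of $\ZZ^2$. When the
obstacles have rational side lengths, and more generally for every Veech table,
we prove that every source illuminates every point outside finitely many
$\ZZ^2$-orbits. We also show that on every table some source leaves infinitely
many points dark. The first result follows from a general theorem: on a
$\ZZ^d$-cover of a Veech surface, all dark sets are locally finite as soon as
one hyperbolic affine automorphism acts trivially on the part of cohomology
generated by the cover. Finally, for a residual set of wind-tree tables, we
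deduce that the dark set of every source has Hausdorff dimension zero.
\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{illumination problem} asks whether a point source of light in a room
with mirrored walls reaches the whole room. Tokarsky \cite{To} found polygons
containing two points that no ray joins. Hubert--Schmoll--Troubetzkoy
\cite{HST} showed that such failures are rare on \emph{Veech surfaces}
(translation surfaces whose affine automorphisms have derivatives forming a
lattice): each source misses only finitely many points. They conjectured the
same for every compact translation surface. Leli\`evre--Monteil--Weiss
\cite{LMW} proved this, using the work of Eskin--Mirzakhani--Mohammadi
\cite{EMM} on orbit closures.

On a periodic surface the problem is different. A ray that joins two points of
the compact quotient lifts to a ray that reaches just one of the infinitely
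many preimages of the target. To reach a given preimage one has to prescribe
homological information about the ray, and the theorems above give no control
over it.

The best known periodic example is the \emph{Ehrenfest wind-tree model}, whose
periodic version goes back to Hardy--Weber \cite{HaW}. For $a,b\in(0,1)$, the
table $T(a,b)$ is the plane with the open rectangles
\[
  (m,n)+\left(-\tfrac a2,\tfrac a2\right)\times\left(-\tfrac b2,\tfrac b2\right),
  \qquad (m,n)\in\ZZ^2,
\]
removed. Hubert--Leli\`evre--Troubetzkoy \cite{HLT} studied its periodic and
escaping orbits, Avila--Hubert \cite{AH} proved recurrence, and
Delecroix--Hubert--Leli\`evre \cite{DHL} computed the diffusion rate.
Fr\k{a}czek--Ulcigrai \cite{FU} showed, for rational tables among others, that
the flow is not ergodic in almost every direction. To our knowledge, the
illumination problem for these tables has remained open. We solve it, up to
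finitely many $\ZZ^2$-orbits of dark points, for all Veech tables.

\subsection{Main results}

As usual, rays stop at corners and cone points, and these points are never
taken as sources or targets. We say that $x$ \emph{illuminates} $y$ if a ray,
possibly of length zero, runs from $x$ to $y$. The \emph{dark set} $\calD(x)$
consists of the points that $x$ does not illuminate.

The table $T(a,b)$ unfolds to a $\ZZ^2$-cover of a compact translation surface
of genus $5$ (Section~\ref{sec:windtree}). We call $T(a,b)$ a \emph{Veech
table} if this compact surface is a Veech surface. This is so whenever $a$ and
$b$ are rational \cite{GJ}. By Calta \cite{Ca} and McMullen \cite{McM}, it is
also so when
\[
  \frac1{1-a}=r+s\sqrt D,\qquad \frac1{1-b}=1-r+s\sqrt D,
\]
with $r,s\in\QQ$ and $D$ a positive square-free integer.

\begin{theorem}[Illumination of Veech tables]\label{thm:windtree}
Let $T(a,b)$ be a Veech table. For every $x\in T(a,b)$, the dark set
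$\calD(x)$ is contained in finitely many $\ZZ^2$-orbits.
\end{theorem}

One cannot replace ``finitely many orbits'' by ``finitely many points.''

\begin{proposition}[Dark points]\label{prop:dark}
On every table $T(a,b)$, the point $x=(\frac12,\frac12)$ does not illuminate
$x+(m,n)$ when $m$ and $n$ are both odd.
\end{proposition}

Since Veech tables are dense, we also learn something about generic tables.

\begin{corollary}[Generic tables]\label{cor:generic}
For a residual set of $(a,b)\in(0,1)^2$, the dark set of every point of
$T(a,b)$ has Hausdorff dimension zero.
\end{corollary}

Theorem~\ref{thm:windtree} comes from a statement about arbitrary
$\ZZ^d$-covers. Let $X$ be a compact translation surface, let
$\xi:H_1(X,\ZZ)\to\ZZ^d$ be surjective, and let $\widetilde X$ be the
associated cover. The \emph{drift} of a closed curve $c$ is $\xi(c)$. A subset
of $\widetilde X$ is \emph{locally finite} if it has finitely many points in
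each bounded set. Affine multi-twists are recalled in
Section~\ref{sec:prelim}.

\begin{theorem}[Two multi-twists]\label{thm:twists}
Let $P$ and $P'$ be affine multi-twists of $X$ in different directions.
Suppose that
\begin{equation}\label{eq:hyp}
  \xi(g_*c)=\xi(c)
\end{equation}
for every $g\in\langle P,P'\rangle$ and every core curve $c$ of a cylinder of
$P$ or of $P'$. Then $\calD(x)$ is locally finite for every
$x\in\widetilde X$. If the drifts of these core curves span $\RR^d$, then
$\calD(x)$ is contained in finitely many $\ZZ^d$-orbits.
\end{theorem}

On a Veech surface, \eqref{eq:hyp} can be arranged using the action on
cohomology. Call $v\in H^1(X,\QQ)$ \emph{driftless} if
$\int_Xv\wedge\omega=0$, where $\omega$ is the holomorphic form of $X$.

\begin{theorem}[Covers of Veech surfaces]\label{thm:veech}
Let $X$ be a Veech surface and $\Gamma$ a finite-index subgroup of its affine
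group. Let $V\subset H^1(X,\QQ)$ be a $\Gamma$-invariant subspace containing
the coordinates of $\xi$. Suppose that one of the following holds.
\begin{enumerate}
\item Some hyperbolic element of $\Gamma$ acts trivially on $V$.
\item $V$ is a sum of $\Gamma$-invariant planes of driftless classes.
\end{enumerate}
Then $\calD(x)$ is locally finite for every $x\in\widetilde X$. If, moreover,
there are parallel closed geodesics of $X$ whose drifts span $\RR^d$, then
$\calD(x)$ is contained in finitely many $\ZZ^d$-orbits.
\end{theorem}

\begin{remark}\label{rem:cone}
It is not enough for $X$ to be a Veech surface. At each height $j\in\ZZ$, place
two-sided horizontal mirrors along $[0,\frac23]+\frac j2+\ZZ$. This table
unfolds to a $\ZZ^2$-cover of a surface tiled by congruent rectangles. The
horizontal velocity of a ray never changes, and gaps in adjacent rows are at
horizontal distance at least $\frac16$. A ray that crosses $n$ rows therefore
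moves sideways by at least $(n-1)/6$. So every source leaves an open cone dark.
\end{remark}

\subsection{Related results in other settings}

For rational polygons, Wolecki \cite{Wo} strengthened \cite{LMW} by showing
that only finitely many pairs of points fail to illuminate each other. Among
noncompact surfaces, Dimitrov \cite{Di} studied illumination on surfaces with
planar ends. Oliveira--Ram\'irez--Sadanand--Shrestha \cite{ORSS} found dark
pairs on a triply periodic surface, the Mucube. They used the fact that a
symmetry reversing a trajectory must fix a point of it, and we prove
Proposition~\ref{prop:dark} in the same way.

The work closest to our main argument is \cite{HST}. There, two transverse
multi-twists and a quantitative form of Kronecker's theorem move the target
until it becomes visible from the source. Lemmas~\ref{lem:kronecker}
and~\ref{lem:spread} adapt that idea. It suffices when all the drifts in
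Theorem~\ref{thm:twists} vanish. Otherwise some cylinders lift to infinite
strips, and twisting pulls source and target infinitely far apart. Our main new
step, Lemma~\ref{lem:sweep}, makes use of this motion. If it is slow enough, it
passes through every sheet in an arithmetic progression, and so illuminates all
of them. Strips were used to move between sheets in a measure-theoretic setting
by Hubert--Weiss \cite{HuW}.

The fact that (2) implies (1) in Theorem~\ref{thm:veech} is due to
Hooper--Weiss \cite{HW} for one plane and to Pardo \cite{Pa} for several. The
splitting of cohomology that we use for the wind-tree comes from \cite{DHL}.

\subsection{Further remarks and questions}

Our method needs affine automorphisms, so it does not settle the problem for
every size of obstacle. For non-Veech tables we have only
Proposition~\ref{prop:dark} and Corollary~\ref{cor:generic}.

\begin{question}
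Does Theorem~\ref{thm:windtree} hold for all $(a,b)\in(0,1)^2$?
\end{question}

The proof also does not identify the exceptional orbits.

\begin{question}
Is there a table with a dark pair whose points are not both centers of symmetry
of the table or midpoints of sides?
\end{question}

\subsection{Structure}

Part~\ref{part:geo} proves Theorem~\ref{thm:twists}. In
Section~\ref{sec:prelim} we pass to a larger cover to which both multi-twists
lift, and compute their action there. Section~\ref{sec:moves} gives two ways of
enlarging an illuminated region, and Section~\ref{sec:proof} combines them.
Part~\ref{part:alg} contains the applications. We prove
Theorem~\ref{thm:veech} in Section~\ref{sec:veech},
Theorem~\ref{thm:windtree} in Section~\ref{sec:windtree}, and
Corollary~\ref{cor:generic} and Proposition~\ref{prop:dark} in
Section~\ref{sec:other}.

\part{Illumination by twisting}\label{part:geo}

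Throughout this part, $X$, $\xi$, $P$ and $P'$ satisfy the hypotheses of
Theorem~\ref{thm:twists}. We write $\|t\|$ for the distance from $t\in\RR$ to
$\ZZ$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Multi-twists and an auxiliary cover}

We assume that $X$ has at least one singular point, marking one if $X$ is a
torus. An \emph{affine multi-twist} is an affine automorphism $P$ of the
following kind. In some direction, $X$ decomposes into open cylinders and
saddle connections. The map $P$ fixes the saddle connections pointwise. On each
cylinder $C$, in affine coordinates $(s,t)\in\RR/\ZZ\times(0,1)$, it is given
by
\[
  P(s,t)=(s+n_Ct,\ t),\qquad n_C\in\ZZ\setminus\{0\}.
\]
We orient all these cylinders in the same way and call $t=1$ the top.

Let $G=\langle P,P'\rangle$, and put
\[
  N=\bigcap_{g\in G}\ker(\xi\circ g_*),\qquad H=H_1(X,\ZZ)/N.
\]
Then $H$ is a free abelian group of finite rank on which $G$ acts, and $\xi$
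factors through $H$. Let $L\le H$ be generated by the core curves of $P$ and
$P'$. If $c$ is such a curve and $g\in G$, then $g_*c-c\in N$ by
\eqref{eq:hyp}. Hence \emph{$G$ fixes $L$ pointwise}.

Let $\widehat X$ be the cover of $X$ with deck group $H$. It covers
$\widetilde X$. We write its deck transformations as $z\mapsto z+h$. Each
$g\in G$ lifts to an affine automorphism of $\widehat X$, and every lift
commutes with $L$. Affine automorphisms, including deck transformations,
preserve the relation of illumination. We will prove the following.

\begin{proposition}\label{prop:main}
For every $x\in\widehat X$ there are a finite-index subgroup $M\le L$ and a
locally finite set $E\subset\widehat X$ such that $x$ illuminates every point
of $y+M$, for all $y\notin E$.
\end{proposition}

A \emph{$P$-band} is a component of the preimage in $\widehat X$ of an open
cylinder of $P$. It is a cylinder or an infinite strip, foliated by parallel
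trajectories that we call its \emph{leaves}. We define $P'$-bands likewise. A
\emph{cell} is a component of the intersection of a $P$-band with a $P'$-band.
Cells are open parallelograms, and their closures form a locally finite tiling
of $\widehat X$. Every leaf of a band crosses every cell contained in that
band.

Let $S$ be a $P$-band over the cylinder $C$, and let $c_S\in L$ be the class of
the core curve of $C$. For $z\in S$ at height $t$, put $\alpha(z)=n_Ct$. For
$u\in\RR$, let $z^u$ be the point obtained by sliding $z$ along its leaf by $u$
times the circumference of $C$. Thus $z^1=z+c_S$. On the boundaries of bands we
regard $\alpha$ as $0$ modulo $1$. Primed symbols denote the same objects for
$P'$.

\subsection{Normalizing the source}

\begin{lemma}\label{lem:cases}
It suffices to prove Proposition~\ref{prop:main} in the following two cases.
\begin{enumerate}
\item[\textup{(I)}] The image of $x$ in $X$ is fixed by $P$ and by $P'$.
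\item[\textup{(II)}] Both $\alpha(x)$ and $\alpha'(x)$ are irrational.
\end{enumerate}
\end{lemma}

\begin{proof}
We may replace $P$ and $P'$ by powers, keeping the same $\widehat X$ and $L$.
We may also replace $x$ by its image under a lift of an element of $G$. If
$\alpha(x)$ and $\alpha'(x)$ are both rational, taking powers gives Case~I.

Otherwise, say $\alpha'(x)$ is irrational. In $X$, the $P'$-orbit of the image
of $x$ is dense in a closed leaf, on which $\alpha'$ is constant. Parametrize
this leaf by $s\in\RR/\ZZ$, and choose an open arc of it that lies in one
cylinder of $P$. On this arc $\alpha$ is an affine function of $s$, with slope
$\mu\ne0$. Suppose that $\alpha$ is rational at every orbit point in the arc.
Then $\mu\delta\in\QQ$ for all sufficiently small $\delta$ in the dense group
$\ZZ+\ZZ\alpha'(x)$. These elements generate the group, so $\mu$ and
$\mu\alpha'(x)$ are both rational, which is impossible. Hence some point of the
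orbit is in Case~II.
\end{proof}

From now on we fix $x$ in one of these two cases. In Case~II, twisting brings
the source back only approximately, so we have to consider nearby sources too.
The following notation handles both cases at once.
\begin{itemize}
\item In Case~I, let $B_0=\{x\}$, $\alpha_0(x)=0$ and $c_0=0$.
\item In Case~II, let $B_0$ be the cell containing $x$, let $\alpha_0$ be the
restriction of $\alpha$ to $B_0$, and let $c_0$ be the class of the $P$-band
containing $x$.
\end{itemize}
We define $\alpha_0'$ and $c_0'$ in the same way.

\subsection{The action of a multi-twist}

On a $P$-band $S$ over $C$, any lift $\widehat P$ of $P$ has the form
\[
  \widehat P(z)=z^{\alpha(z)}+\kappa_S,\qquad \kappa_S\in H.
\]
If a band $S_+$ borders the top of $S$, continuity gives
\begin{equation}\label{eq:jump}
  \kappa_{S_+}=\kappa_S+n_Cc_S.
\end{equation}
In Case~I we choose the lift that fixes $x$. In Case~II we choose the lift with
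$\kappa_S=0$ on the band containing $x$. In both cases some $\kappa_S$ lies in
$L$. By \eqref{eq:jump} and connectedness, all of them do. Since $\widehat P$
commutes with $L$ and with sliding,
\begin{equation}\label{eq:iterate}
  \widehat P^m(z)=z^{m\alpha(z)}+m\kappa_S\qquad(z\in S,\ m\in\ZZ).
\end{equation}

Define $\phi$, with values in $L\otimes\RR$, by
\begin{equation}\label{eq:phi}
  \phi(y)=\alpha(y)c_S+\kappa_S-\alpha_0(x)c_0\qquad(y\in S).
\end{equation}
It measures the rate at which twisting separates $y$ from $x$. By
\eqref{eq:jump}, $\phi$ extends continuously across the boundaries of the
bands. It is constant along trajectories in the direction of $P$, and
$\phi(x)=0$. We define $\phi'$ in the same way from $P'$.

\begin{lemma}\label{lem:formula}
Let $w\in B_0$, let $y$ lie in a $P$-band $S$, and let $m,i,j\in\ZZ$, with
$i=0$ in Case~I. Put
\[
  u=m\alpha_0(w)-i,\qquad v=m\alpha(y)-j,\qquad h=jc_S-ic_0+m\kappa_S.
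\]
Then, for every $\ell\in L$, the point $w$ illuminates $y+\ell$ if and only if
$w^u$ illuminates $y^v+h+\ell$. (In Case~I, $u=0$ and $w^0$ means $w$.)
\end{lemma}

\begin{proof}
By \eqref{eq:iterate}, $\widehat P^m$ sends $w$ to $w^u+ic_0$ and sends
$y+\ell$ to $y^v+jc_S+m\kappa_S+\ell$. Now apply the deck transformation
$-ic_0$.
\end{proof}

\section{Enlarging the illuminated region}\label{sec:moves}

\begin{definition}
Let $M\le L$. A point $y\in\widehat X$ is \emph{$M$-lit} if there are a
neighborhood $B$ of $x$ in $B_0$ and a neighborhood $U$ of $y$ such that every
point of $B$ illuminates every point of $U+M$.
\end{definition}

The $M$-lit points form an open set. The point $x$ is $\{0\}$-lit, since it has
a convex neighborhood. We write $W_M\subset L\otimes\RR$ for the real span of
$M$. Note that $M$ has finite index in $L\cap W_M$.

This section contains two lemmas about $M$-lit points. One enlarges the set of
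points and keeps $M$ fixed. The other enlarges $M$. We state them for $P$; they
hold equally for $P'$.

\subsection{Spreading along leaves}

\begin{lemma}\label{lem:kronecker}
Fix $\beta_0\in\RR$ and $\eps>0$. For all but finitely many
$\beta\in\RR/\ZZ$, the following holds: for every $t\in\RR$ there is $m\in\ZZ$
with $\|m\beta_0\|<\eps$ and $\|m\beta-t\|<\eps$.
\end{lemma}

\begin{proof}
Let $F$ be a Fej\'er kernel on $\RR/\ZZ$ whose degree $R$ is so large that
$F(s)\le\frac13$ whenever $\|s\|\ge\eps$. Exclude the finitely many $\beta$ for
which $k\beta_0+l\beta\in\ZZ$ for some integers $k,l$ with $|k|\le R$ and
$0<|l|\le R$. Let $\EE$ denote the Ces\`aro mean over $m$. The Fourier
coefficients of $F$ are nonnegative and its mean is $1$, so
\[
  A:=\EE\,F(m\beta_0)\ge1,\qquad \EE\,F(m\beta-t)=1,\qquad
  \EE\,\bigl(F(m\beta_0)F(m\beta-t)\bigr)=A.
\]
If no $m$ had the required property, then for every $m$ we would have
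\[
  F(m\beta_0)F(m\beta-t)\le\tfrac13\bigl(F(m\beta_0)+F(m\beta-t)\bigr).
\]
This gives $A\le(A+1)/3$, contradicting $A\ge1$.
\end{proof}

\begin{lemma}[Spreading]\label{lem:spread}
Let $M\le L$ with $c_0\in W_M$, and let $S$ be a $P$-band with
$\phi(S)\subset W_M$. Let $J$ be a compact segment in the closure of $S$,
transverse to the leaves, that consists of $M$-lit points. Then all but
finitely many of the leaves of $S$ that meet $J$ consist of $M$-lit points.
\end{lemma}

\begin{proof}
Since $\alpha$ is not constant on $S$, formula \eqref{eq:phi} shows that $c_S$
and $\kappa_S$ lie in $W_M$. Choose $q\ge1$ with $q(L\cap W_M)\subset M$.

By compactness there are open neighborhoods $B$ of $x$ in $B_0$ and $U$ of $J$
such that every point of $B$ illuminates every point of $U+M$. Choose $\eps>0$
so that sliding by less than $q\eps$ keeps every point of $J\cap S$ in $U$ and,
in Case~II, keeps $x$ in $B$.

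Apply Lemma~\ref{lem:kronecker} with $\beta_0=\alpha_0(x)$. The exceptional
values of $\beta$ occur as $\alpha(z)$ modulo $1$ on only finitely many leaves
of $S$. Let $z\in J\cap S$ lie on any other leaf, and let $y=z^s$ be any point
of that leaf. There are integers $m_1,i_1,j_1$ with
\[
  |m_1\alpha_0(x)-i_1|<\eps,\qquad |m_1\alpha(z)+s/q-j_1|<\eps,
\]
and with $i_1=0$ in Case~I. Use Lemma~\ref{lem:formula} with
$(m,i,j)=q(m_1,i_1,j_1)$. We get $x^u\in B$, $y^v=z^{s+v}\in U$, and
$h\in q(L\cap W_M)\subset M$. The first two conditions persist, with the same
$m,i,j,h$, when $(x,y)$ is replaced by a nearby pair in $B_0\times S$. Hence
$y$ is $M$-lit.
\end{proof}

\subsection{Sweeping along a strip}

\begin{lemma}[Sweeping]\label{lem:sweep}
Let $M\le L$, and let $S$ be a $P$-band whose class $c=c_S$ is not in $W_M$.
Suppose that $c_0\in W_M$ or $c_0=c$. Let $y_0$ be an $M$-lit point in the
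closure of $S$ with $\phi(y_0)\in W_M$. Then there is an integer $Q\ge1$ such
that every point of $S$ that is close enough to $y_0$, and not at the same
height, is $(M+Q\ZZ c)$-lit.
\end{lemma}

\begin{proof}
Since $c\neq0$, \eqref{eq:jump} shows that $S$ does not border itself. So
$\alpha$ extends continuously from $S$ to $y_0$. Congruences in this proof are
modulo $W_M$. We have $c_0\equiv\lambda c$ with $\lambda\in\{0,1\}$. By
\eqref{eq:phi} at $y_0$,
\[
  \kappa_S\equiv-rc,\qquad\text{where } r=\alpha(y_0)-\lambda\alpha_0(x).
\]
The number $r$ is rational, because $\kappa_S$ and $c$ lie in $L$, the space
$W_M$ is spanned by elements of $L$, and $c\notin W_M$. Choose $q\ge1$ with
$qr\in\ZZ$ and $q(L\cap W_M)\subset M$. We will take $Q=q^2$. For $w\in B_0$
and $y\in S$, put
\[
  \eta(w,y)=\alpha(y)-\lambda\alpha_0(w)-r.
\]
Thus $\eta(x,y)=\alpha(y)-\alpha(y_0)$.

Let $B$ and $U$ be neighborhoods witnessing that $y_0$ is $M$-lit. Choose
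$\eps>0$ and smaller open neighborhoods $B_1$ and $U_1$ so that sliding by less
than $2q^2\eps$ takes $U_1\cap S$ into $U$ and, in Case~II, takes $B_1$ into
$B$. After shrinking $B_1$, there is an integer $R$ with the following
property:
\begin{equation}\label{eq:gaps}
  \text{for }w\in B_1,\text{ any $R$ consecutive integers include an $m_1$ with }
  \|m_1\alpha_0(w)\|<\eps.
\end{equation}
This is trivial in Case~I. In Case~II, $\alpha_0(x)$ is irrational, so for
large $R$ its first $R$ multiples meet every open arc of length $\eps$. For $w$
near $x$, the first $R$ multiples of $\alpha_0(w)$ then meet every open arc of
length $2\eps$, which gives \eqref{eq:gaps}.

Now consider a pair
\begin{equation}\label{eq:openset}
  w\in B_1,\quad y\in U_1\cap S,\quad 0<|\eta|<\eps/R,
  \qquad\text{where }\eta=\eta(w,y).
\end{equation}
Let $k\in\ZZ$ be arbitrary. The condition $|m_1\eta-k|<\eps$ defines an
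interval of length greater than $2R$. So by \eqref{eq:gaps} there are integers
$m_1$ and $i_1$, with $i_1=0$ in Case~I, such that
\[
  m_1\alpha_0(w)=i_1+u_1,\qquad m_1\eta=k+v_1,\qquad |u_1|,|v_1|<\eps.
\]
Use Lemma~\ref{lem:formula} with
\[
  m=q^2m_1,\qquad i=q^2i_1,\qquad j=q^2(k+\lambda i_1+m_1r).
\]
Then $u=q^2u_1$ and $v=q^2(v_1+\lambda u_1)$, so $w^u\in B$ and $y^v\in U$.
The integers $m,i,j$ are divisible by $q$, so $h\in qL$. Moreover,
\[
  h=jc-ic_0+m\kappa_S\equiv(j-\lambda i-mr)\,c=q^2kc.
\]
Therefore
\[
  h-q^2kc\in qL\cap W_M=q(L\cap W_M)\subset M.
\]
Since $w^u$ illuminates all of $y^v+M$, Lemma~\ref{lem:formula} shows that $w$
illuminates all of $y-q^2kc+M$.

This holds for every $k$, so $w$ illuminates all of $y+M+q^2\ZZ c$. The pairs
satisfying \eqref{eq:openset} form an open subset of $B_0\times S$. It contains
$(x,y)$ whenever $y\in S$ is close to $y_0$ and $\alpha(y)\ne\alpha(y_0)$.
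\end{proof}

\section{Proof of Theorem~\ref{thm:twists}}\label{sec:proof}

We spread along leaves for as long as possible. Whenever we reach a band whose
class is outside $W_M$, sweeping raises the rank of $M$. This can happen only
finitely often.

Call a cell \emph{$M$-tame} if $\phi$ and $\phi'$ take values in $W_M$ on it.
Call a subgroup $M\le L$ \emph{admissible} if $c_0,c_0'\in W_M$ and some
$M$-tame cell contains an $M$-lit point.

\begin{lemma}\label{lem:start}
There is an admissible subgroup.
\end{lemma}

\begin{proof}
Choose a cell $Z$ whose closure contains $x$. Let $S$ and $S'$ be the bands
containing $Z$, with classes $c$ and $c'$. Then $c_0\in\{0,c\}$ and
$c_0'\in\{0,c'\}$.

If $c=0$, put $M_1=\{0\}$. Otherwise, apply Lemma~\ref{lem:sweep} with
$M=\{0\}$ and $y_0=x$, and let $M_1$ be the resulting group. In both cases
$c\in W_{M_1}$, and there is an $M_1$-lit point $y_1\in S\cap\overline Z$ that
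is joined to $x$ by a short segment in the direction of $P'$. In particular,
$\phi'(y_1)=0$.

If $c'\in W_{M_1}$, put $M_2=M_1$. Otherwise, apply Lemma~\ref{lem:sweep} to
$P'$, the band $S'$ and the point $y_1$, and let $M_2$ be the resulting group.
In both cases $Z$ contains an $M_2$-lit point, and $c,c'\in W_{M_2}$. Since
$\phi(x)=\phi'(x)=0$, we have $\phi(Z)\subset\RR c$ and
$\phi'(Z)\subset\RR c'$. So $M_2$ is admissible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Fix an admissible subgroup $M$ of maximal rank. In this proof, ``lit'' and
``tame'' refer to $M$. Call a band, in either direction, \emph{good} if it
contains a tame cell and a leaf consisting of lit points. Apply
Lemma~\ref{lem:spread} to a short transversal through a lit point of a tame
cell. It shows that a good band exists. Here we use that a cell meets every
leaf of its $P$-band, so that $\phi$ takes the same values on the cell and on
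the band.

\emph{Step 1: every cell of a good band is tame.} Say the band is a $P$-band
$S$, and let $\sigma$ be a leaf of $S$ consisting of lit points. We have
$\phi(S)\subset W_M$. Let $Z_1$ and $Z_2$ be consecutive cells along $\sigma$,
with $Z_1$ tame, and let $y_0\in\sigma$ be the point between them. By
continuity, $\phi'(y_0)\in W_M$. Let $c'$ be the class of the $P'$-band
containing $Z_2$. Then
\[
  \phi'(Z_2)\subset W_M+\RR c'.
\]
Suppose that $c'\notin W_M$. Lemma~\ref{lem:sweep}, applied to $P'$ at $y_0$,
gives a point of $Z_2$ that is lit with respect to $M+Q\ZZ c'$. The cell $Z_2$
is tame with respect to this group, which is therefore admissible. This
contradicts the maximality of the rank. Hence $c'\in W_M$, and $Z_2$ is tame.
Moving along $\sigma$ in both directions, we reach every cell of $S$.

\emph{Step 2: a band that crosses a good band is good, and all but finitely
many of its leaves consist of lit points.} Let $S$ and $\sigma$ be as in
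Step~1, and let the $P'$-band $S'$ meet $S$ in a cell $Z$. By Step~1, $Z$ is
tame, so $\phi'(S')\subset W_M$. The arc of $\sigma$ across $\overline Z$ is a
compact segment of lit points that meets every leaf of $S'$. Now apply
Lemma~\ref{lem:spread} to $P'$.

Cells with a common side lie in a common band, and $\widehat X$ is connected.
So Step~2 applies to every band. By Step~1 every cell is tame. Thus $W_M$
contains the class of every band, and $M$ has finite index in $L$.

Let $E$ be the set of points that are not lit, together with the singular
points. In a closed cell, a point of $E$ lies on one of finitely many segments
in the direction of $P$, namely the exceptional leaves and two of the sides. It
also lies on one of finitely many segments in the direction of $P'$. So $E$
meets each closed cell in a finite set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twists}]
Lift the source $x$ to $\widehat X$, and take $M$ and $E$ from
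Proposition~\ref{prop:main}. The cells project to a locally finite tiling of
$\widetilde X$ by parallelograms. Each closed tile $Z$ is the image of a closed
cell. So, for all but finitely many $y\in Z$, the source illuminates every
point of $y+\xi(M)$. In particular, $\calD(x)$ is locally finite.

If the drifts span $\RR^d$, then $\xi(M)$ has finite index in $\ZZ^d$. The
$\xi(M)$-translates of finitely many closed tiles then cover $\widetilde X$.
Hence $\calD(x)$ lies in finitely many $\xi(M)$-orbits.
\end{proof}

\part{Veech surfaces and the wind-tree}\label{part:alg}

We now produce multi-twists that satisfy \eqref{eq:hyp}. We use the following
facts from \cite{Ve} about a Veech surface $X$. The image of its affine group
$\Aff(X)$ in $\PSL_2(\RR)$ is a non-uniform lattice. The direction of each
closed geodesic is the direction of an affine multi-twist, and all but
countably many directions are minimal and uniquely ergodic. Finally, the orbit
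of a closed geodesic under a finite-index subgroup of $\Aff(X)$ contains curves
of length at most $R$ in at least a constant times $R^2$ directions, for large
$R$.

\section{Proof of Theorem~\ref{thm:veech}}\label{sec:veech}

The next lemma is due to Hooper--Weiss \cite{HW} and Pardo \cite{Pa}. We
include a counting proof for completeness.

\begin{lemma}\label{lem:kernel}
Let $X$ be a Veech surface and $\Gamma\le\Aff(X)$ a subgroup of finite index.
Let $V_1,\dots,V_r\subset H^1(X,\QQ)$ be $\Gamma$-invariant planes of driftless
classes. Then some hyperbolic element of $\Gamma$ acts trivially on every
$V_i$.
\end{lemma}

\begin{proof}
After passing to a finite-index subgroup, we may assume that the derivative
embeds $\Gamma$ in $\PSL_2(\RR)$ as a free lattice, and that $\Gamma$ acts on
each $V_i$ with determinant $1$. Finitely many nontrivial normal subgroups of a
free group have nontrivial intersection. A nontrivial normal subgroup of a
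lattice contains hyperbolic elements. So it suffices to show that the action on
a single plane $V=V_i$ is not faithful.

Let $P\in\Gamma$ be a multi-twist. We may assume that it acts nontrivially on
$V$. Then one of its core curves $c$ defines a nonzero functional
$[c]\in V^*$, and $P$ fixes $[c]$. All the functionals $[\gamma c]$ with
$\gamma\in\Gamma$ lie in one lattice of $V^*\otimes\RR$. Choose one curve
$\gamma c$ in each direction that occurs. The cross products of their holonomy
vectors are bounded away from zero, as for any cusp orbit of a discrete group.
So the directions of those of length at most $R$ are separated by a constant
times $R^{-2}$.

Fix a norm on $V^*\otimes\RR$ and a number $\delta>0$. Call $\gamma c$
\emph{biased} if the norm of $[\gamma c]$ exceeds $\delta$ times the length of
$\gamma c$. Closed geodesics whose directions tend to a minimal, uniquely
ergodic direction become equidistributed, and a driftless class has mean zero
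along every directional flow. Hence the directions of biased curves accumulate
only on a countable compact set. By the separation above, only $o(R^2)$ of our
curves of length at most $R$ are biased.

The remaining curves of length at most $R$ number at least a constant times
$R^2$, where the constant does not depend on $\delta$. Their functionals take
$O(\delta^2R^2+1)$ values. Taking $\delta$ small and $R$ large, we find two
curves in different directions with the same functional. So some
$\gamma\in\Gamma$ fixes $[c]$ but moves the direction of $c$. On the plane
$V^*$, both $\gamma$ and $P$ have determinant $1$ and fix $[c]$, so they
commute there. Thus $\gamma P\gamma^{-1}P^{-1}$ is a nontrivial element that
acts trivially on $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:veech}]
By Lemma~\ref{lem:kernel}, we may assume that a hyperbolic element
$f\in\Gamma$ acts trivially on $V$. Let $P\in\Gamma$ be a multi-twist. If there
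are parallel closed geodesics whose drifts span $\RR^d$, take $P$ in their
direction. Put $P'=fPf^{-1}$. A hyperbolic element preserves no periodic
direction, so $P$ and $P'$ have different directions.

The maps $P$ and $P'$ act in the same way on $V$. So each
$g\in\langle P,P'\rangle$ acts on $V$ as some power $P^n$ does. The core curves
of $P'$ are the curves $f_*c$, where $c$ is a core curve of $P$. For $v\in V$
we have
\[
  v(g_*c)=v(P^n_*c)=v(c),\qquad
  v(g_*f_*c)=(g^*v)(f_*c)=(g^*v)(c)=v(c)=v(f_*c).
\]
Since $V$ contains the coordinates of $\xi$, this gives \eqref{eq:hyp}. Now
apply Theorem~\ref{thm:twists}.
\end{proof}

\section{Veech wind-tree tables}\label{sec:windtree}

We recall the unfolding of $T=T(a,b)$, following \cite{DHL}. Take four copies
$T_e$, indexed by $e=(e_1,e_2)\in\{\pm1\}^2$, and give $T_e$ the flat
coordinates $(e_1x_1,e_2x_2)$. Glue $T_{(e_1,e_2)}$ to $T_{(-e_1,e_2)}$ along
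the vertical sides of the obstacles, and to $T_{(e_1,-e_2)}$ along the
horizontal sides. This gives a translation surface $\widetilde X$. Billiard
trajectories in $T$ are the projections of its straight segments.

The group $\ZZ^2$ acts by translating all four copies of the table at once. The
quotient $X$ has four cone points of angle $6\pi$, one for each corner of the
obstacle, so its genus is $5$. The cover $\widetilde X\to X$ is defined by
$\xi=(\xi_1,\xi_2)$, where $\xi_i$ records the displacement of the table
coordinate $x_i$.

Let $\tau_1$ send $(x_1,x_2)\in T_{(e_1,e_2)}$ to
$(-x_1,x_2)\in T_{(-e_1,e_2)}$, and define $\tau_2$ symmetrically. These maps
are translations in the flat coordinates. They descend to $X$, where they
generate a Klein four-group $K$. Put
\begin{align*}
  V_1&=\{v\in H^1(X,\QQ):\tau_1^*v=-v,\ \tau_2^*v=v\},\\
  V_2&=\{v\in H^1(X,\QQ):\tau_1^*v=v,\ \tau_2^*v=-v\}.
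\end{align*}

\begin{lemma}\label{lem:planes}
Each $V_i$ is a plane of driftless classes that contains $\xi_i$. Both are
invariant under a finite-index subgroup of $\Aff(X)$.
\end{lemma}

\begin{proof}
The definitions give $\xi_i\in V_i$. Classes in $V_i$ are driftless because
$\tau_i$ negates them and preserves $\omega$.

A nontrivial translation automorphism fixes no regular point, and $K$ permutes
the four cone points freely. So $K$ acts freely on $X$. Hence $X/\tau_1$ and
$X/\tau_2$ have genus $3$, and $X/K$ has genus $2$. This gives
$\dim V_i=6-4=2$.

The translation automorphisms of $X$ form a finite normal subgroup of
$\Aff(X)$. Its centralizer has finite index and preserves both planes.
\end{proof}

\begin{lemma}\label{lem:span}
If $T$ is a Veech table, then $X$ has two parallel closed geodesics whose
drifts span $\RR^2$.
\end{lemma}

\begin{proof}
The line $x_2=\frac12$ in $T_{(1,1)}$ gives a closed geodesic $c$ of $X$ with
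drift $(1,0)$. The vertical cylinders of $X$ are of two kinds. Those made of
trajectories bouncing between two obstacles have drift $0$. Those made of the
corridor between two columns of obstacles have drift $(0,\pm1)$, and there is
one in each copy of the table. The curve $c$ crosses exactly one corridor
cylinder, exactly once.

So if $P_0$ is a vertical affine multi-twist, the closed geodesic $P_0(c)$ has
drift $(1,n)$ for some $n\ne0$. The parallel closed geodesic $\tau_1P_0(c)$ has
drift $(-1,n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:windtree}]
By Lemmas~\ref{lem:planes} and~\ref{lem:span}, both conclusions of
Theorem~\ref{thm:veech} hold, with $V=V_1\oplus V_2$. Lift $x$ to a point
$\tilde x\in\widetilde X$. If $y\in\calD(x)$, then every lift of $y$ lies in
$\calD(\tilde x)$, which is contained in finitely many $\ZZ^2$-orbits. The
projection $\widetilde X\to T$ commutes with $\ZZ^2$, so the same is true of
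$\calD(x)$.
\end{proof}

\section{Generic tables and dark points}\label{sec:other}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Identify each table with $T_0=T(\frac12,\frac12)$ by a piecewise linear,
periodic change of each coordinate. These identifications are bi-Lipschitz and
depend continuously on $(a,b)$. A trajectory that avoids the corners persists
under small changes of the table and of its endpoints. So the condition that
$x$ illuminates $y$ is open in $(a,b,x,y)$.

Let $Y_n\subset T_0$ be the compact set of points of norm at most $n$ that are
at distance at least $1/n$ from all corners. Let $O_n$ be the set of $(a,b)$
with the following property: for every $x\in Y_n$, the set $\calD(x)\cap Y_n$
can be covered by finitely many open balls whose radii satisfy
$\sum r_i^{1/n}<1/n$. By Theorem~\ref{thm:windtree}, $O_n$ contains all
rational pairs.

The set $O_n$ is also open. Take $(a,b)\in O_n$, a source $x\in Y_n$ and a
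cover as above. The part of $Y_n$ outside the balls is compact and illuminated
by $x$. It stays illuminated for all nearby tables and sources. Finitely many
such neighborhoods of sources cover $Y_n$, so a neighborhood of $(a,b)$ lies in
$O_n$.

Thus $\bigcap_nO_n$ is residual. Take $(a,b)$ in this set, a source $x$, an
integer $k\geq1$ and a number $s>0$. For all large $n$, the set
$\calD(x)\cap Y_k$ has a cover by balls with $\sum r_i^s<1/n$. So it has
$s$-dimensional Hausdorff measure zero. Since $k$ and $s$ are arbitrary,
$\calD(x)$ has dimension zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dark}]
Let $y=x+(m,n)$ with $m$ and $n$ odd. Suppose that $\gamma:[0,l]\to T(a,b)$ is
a trajectory from $x$ to $y$. Reflections only change the signs of the
components of the velocity. So $-\dot\gamma(l)=A\dot\gamma(0)$ for some
diagonal matrix $A$ with entries $\pm1$. The map
\[
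  g(z)=y+A(z-x)
\]
is a symmetry of the table. The trajectories $t\mapsto g(\gamma(t))$ and
$t\mapsto\gamma(l-t)$ have the same initial point and velocity, so they
coincide. Hence $g$ fixes $\gamma(l/2)$.

If $A$ has an entry $+1$, then $g$ shifts the corresponding coordinate by $m$
or by $n$, and has no fixed point. Otherwise the only fixed point of $g$ is
$(x+y)/2$. This point lies in $\ZZ^2$, so it is the center of an obstacle and
is not on the table. Both cases give a contradiction.
\end{proof}

\end{document}
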